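\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{teo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}

\newcommand{\matR}{\mathbb{R}}
\newcommand{\matZ}{\mathbb{Z}}
\newcommand{\matH}{\mathbb{H}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Two incommensurable hyperbolic 4-manifolds\\ of minimal volume, by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of a theorem of Riolo and Slavich: the orientable, cusped, arithmetic hyperbolic $4$-manifolds of minimal volume are not all commensurable. We write down two such manifolds and tell them apart by the shape of their cusps. The proof uses no census and no computer calculation.
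\end{abstract}

\section{Introduction}

By a \emph{hyperbolic manifold} we mean a connected, complete Riemannian manifold of finite volume that is locally isometric to hyperbolic space. Two of them are \emph{commensurable} when they have a common finite Riemannian cover.

In dimension four, the Gauss--Bonnet theorem \cite{KZ} reads
$$\mathrm{Vol}(M)=\frac{4\pi^2}{3}\,\chi(M),$$
so any hyperbolic $4$-manifold with $\chi=1$ has minimal volume. Ratcliffe and Tschantz \cite{RT} found many such manifolds, all commensurable with the ideal $24$-cell. Answering a question of Martelli \cite{Mar}, Riolo and Slavich showed that a second commensurability class occurs. Our purpose is to give a simpler proof of this fact, which is the main result of \cite{RS}.

\begin{teo}[Riolo--Slavich]\label{teo:main}
There are two orientable, cusped, arithmetic hyperbolic $4$-manifolds $\calM$ and $\calN$, both of minimal volume $4\pi^2/3$, that are not commensurable.
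\end{teo}

The proof in \cite{RS} has three ingredients. The first manifold is taken from the computer census of \cite{RT}. The second comes from Slavich's gluing of six rectified $5$-cells \cite[Section 4]{S}. That gluing has four boundary components, and the largest, made of $24$ tetrahedra, is closed up by an involution found by identifying it in a census shipped with SnapPy \cite[Remark 4.4]{S}. Finally, the two classes are separated by Maclachlan's classification \cite{Mac}, through ramification sets computed in other papers. Later examples in these two classes are listed in the introduction of \cite{R}.

We use none of these results. The main point concerns the second manifold. We arrange six rectified $5$-cells cyclically, indexed by $k\in\matZ/6$, so that \emph{the single shift $k\mapsto k+3$ closes up the whole boundary}. There is then no need to know what the boundary components are, and the verification comes down to three cycles of triangles. The first manifold is given by one colouring of the edges of the complete graph $K_5$. Arithmeticity is visible in the coordinates, and incommensurability follows from a congruence modulo $3$.

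Several ideas are borrowed. The colouring method goes back to Vesnin and to Davis and Januszkiewicz \cite{DJ}, and Kolpakov and Slavich \cite{KS2} applied it to the polytope used here. We claim no novelty for $\calM$, which lies in the Ratcliffe--Tschantz class. Gluings of rectified $5$-cells were introduced in \cite{KS1}. The three permutations defining $\calN$ are, after relabelling vertices, those of Slavich's triangulation \cite{S}, which is built from cones over the figure-eight knot complement; we change the arrangement of the copies and the treatment of the boundary. Closing a boundary by a free involution is a familiar device \cite{S}, and Riolo \cite{R} does it with global symmetries for a manifold with $\chi=2$. Cusp shapes are a well-known commensurability invariant; see \cite{MS} for a systematic study.

Section \ref{sec:polytopes} describes the two polytopes and the properties shared by all manifolds assembled from them. In Section \ref{sec:manifolds} we construct $\calM$ and $\calN$ and deduce Theorem \ref{teo:main}.

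\section{The two polytopes}\label{sec:polytopes}

Let $e_1,\dots,e_5$ be the standard basis of $\matR^5$, and put $\one=\sum e_i$ and $s(x)=\sum x_i$. For $c=1$ or $c=\frac12$, the rational form
$$\langle x,y\rangle=\sum_{i=1}^5x_iy_i-c\,s(x)s(y)$$
has signature $(4,1)$. We take $\matH^4=\{\langle x,x\rangle=-1,\ s(x)>0\}$, and represent its points, finite or ideal, by vectors up to positive multiples. The group $\Sym_5$ acts isometrically by $\pi(e_i)=e_{\pi(i)}$, and even permutations preserve the orientation.

Ideal vertices are not counted as faces. For a Coxeter polytope $\calQ$ we set
$$\chi(\calQ)=\sum_F\frac{(-1)^{\dim F}}{|W_F|},$$
where $F$ ranges over the faces, $\calQ$ included, and $W_F$ is the finite group generated by the reflections in the facets containing $F$.

\subsection{The right-angled polytope}\label{sec:P}

Take $c=1$, and let $\calP$ be defined by
$$x_i+x_j\geq0\qquad(i\neq j).$$
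This is the ten-sided polytope of \cite{RT,PV}. A solution $x$ has at most one negative coordinate, and if $x_i=-t<0$ then $x-t(\one-2e_i)$ has none. So $\calP$ is the convex hull of the ideal points $e_i$ and the finite points $\one-2e_i$, and has finite volume.

\paragraph{The faces.}
The facets $F_{ij}=\{x_i+x_j=0\}$ are indexed by the edges $ij$ of $K_5$. The vector $r_{ij}=e_i+e_j-\frac12\one$ satisfies $\langle r_{ij},x\rangle=x_i+x_j$. Hence $\langle r_{ij},r_{kl}\rangle$ is $1$, $0$ or $-1$ according as the two edges are equal, adjacent or disjoint. Adjacent edges thus give orthogonal walls, and disjoint edges give walls that do not meet in $\matH^4$.

A family of pairwise adjacent edges either lies in the star of a vertex or is a triangle. The four facets of the star of $i$ meet at $\one-2e_i$, and the three facets of a triangle $ijk$ meet along the line joining the remaining two basis vectors. So there are $1,10,30,30,5$ faces of codimension $0,1,2,3,4$, and
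$$\chi(\calP)=1-\frac{10}{2}+\frac{30}{4}-\frac{30}{8}+\frac{5}{16}=\frac1{16}.$$
The reflection in $F_{ij}$ is $x\mapsto x-2(x_i+x_j)r_{ij}$, which preserves $\matZ^5$.

\paragraph{The ideal vertices.}
The horospherical link of $e_5$ is a rectangular box, whose pairs of opposite faces correspond to $\{12,34\}$, $\{13,24\}$ and $\{14,23\}$. The group $\Sym_4$ permutes these pairs transitively, so the link is a \emph{cube}. By symmetry this holds at every ideal vertex.

\subsection{The ideal rectified 5-cell}\label{sec:R}

Now take $c=\frac12$. In the slice $s(x)=2$, hyperbolic space is the Klein ball $\sum x_i^2<2$. Let $\calR$ be defined there by
$$0\leq x_i\leq1\qquad(i=1,\dots,5).$$
It is the convex hull of the ten ideal points $e_i+e_j$, $i\neq j$.

\paragraph{The faces.}
The facets are five regular ideal octahedra $O_i=\{x_i=0\}$ and five regular ideal tetrahedra $T_i=\{x_i=1\}$, and $\Sym_5$ permutes them through their indices. Three octahedra, or two tetrahedra, have only an ideal vertex in common, and $O_i\cap T_i=\emptyset$. The other faces are therefore $10$ triangles $O_i\cap O_j$, $20$ triangles $O_i\cap T_j$, and $30$ edges $O_i\cap O_j\cap T_k$, always with distinct indices.

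Put $n_i=\one-3e_i$. Since $\langle n_i,x\rangle=-3x_i$ and $\langle e_i,x\rangle=x_i-\frac12s(x)$, the vectors $n_i$ and $e_i$ are outward normals to $O_i$ and $T_i$. For $i\neq j$ we have
$$\langle n_i,n_i\rangle=6,\qquad\langle n_i,n_j\rangle=-3,\qquad\langle n_i,e_j\rangle=0,\qquad\langle e_i,e_i\rangle=\tfrac12 .$$
Thus the dihedral angle is $\pi/3$ at $O_i\cap O_j$ and $\pi/2$ at $O_i\cap T_j$, and
$$\chi(\calR)=1-\frac{10}{2}+\frac{10}{6}+\frac{20}{4}-\frac{30}{12}=\frac16 .$$
The reflections in $O_i$ and $T_i$ are $x\mapsto x+x_in_i$ and $x\mapsto x-(4x_i-2s(x))e_i$, and both preserve $\matZ^5$.

\paragraph{The ideal vertices.}
The link of $e_1+e_2$ is bounded by $T_1,T_2,O_3,O_4,O_5$, so it is a right prism over an equilateral triangle. Its lateral faces are vertex links of regular ideal octahedra, hence squares. Thus every vertex link of $\calR$ is a \emph{right triangular prism with all edges of equal length}.

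\subsection{Arithmeticity and commensurability}

\begin{defn}
Let $\calQ$ be $\calP$ or $\calR$. A \emph{$\calQ$-manifold} is a connected space, locally isometric to $\matH^4$, obtained by pairing the facets of finitely many copies of $\calQ$ through restrictions of elements of $\Sym_5$.
\end{defn}

\begin{lemma}\label{lemma:gluing}
A $\calQ$-manifold $M$ made of $n$ copies of $\calQ$ is a cusped arithmetic hyperbolic manifold, and $\chi(M)=n\,\chi(\calQ)$. Its universal cover is tiled by repeatedly reflecting $\calQ$ in its facets.
\end{lemma}

\begin{proof}
Choose a small $\Sym_5$-invariant family of horoballs at the ideal vertices of $\calQ$. The pairings respect them, so their traces glue to finitely many cusps with compact complement. Hence $M$ is complete and of finite volume, and $M=\matH^4/\Lambda$.

Let $\Gamma$ be generated by $\Sym_5$ and the reflections $\rho_F$ in the facets $F$ of $\calQ$. Each tile of the universal cover is parametrised by an isometry $g\colon\calQ\to g(\calQ)$, and we may take $g=\mathrm{id}$ for one tile. If the facet $F$ of a tile is paired through $\pi\in\Sym_5$, the tile on its other side is parametrised by $g\rho_F\pi^{-1}$. So neighbouring tiles are mirror images, every $g$ lies in $\Gamma$, and $\Lambda<\Gamma$. We have seen that $\Gamma$ preserves $\matZ^5$. Thus $\Lambda$ is a subgroup of finite covolume, hence of finite index, in the discrete group of integral isometries of a rational form of signature $(4,1)$. That is, $M$ is arithmetic.

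The group $\Lambda$ is torsion-free and permutes the tiles freely. A face $F$ of the tiling lies in exactly $|W_F|$ tiles, so its stabiliser in $\Lambda$ is finite, hence trivial. Therefore $M$ is a union of open cells, each obtained by identifying $|W_F|$ faces of the $n$ copies, and the alternating count of these cells is $n\,\chi(\calQ)$. This count is the Euler characteristic with compact supports, which equals $\chi(M)$ by Poincar\'e duality in even dimension.
\end{proof}

\begin{prop}\label{prop:incomm}
No $\calP$-manifold is commensurable with an $\calR$-manifold.
\end{prop}

\begin{proof}
Suppose there is a common finite cover, and consider the universal cover of one of its cusp sections. By Lemma \ref{lemma:gluing}, this Euclidean $3$-space carries both the reflection tiling by cubes and the reflection tiling by prisms. By Bieberbach's theorem, both are invariant under a lattice $L$ of translations of rank three.

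Rescale so that the prisms have unit edges. The differences of vertices of the first tiling form a cubic lattice $L_1$. Those of the second form a lattice $L_2$, whose squared lengths are the numbers $x^2+xy+y^2+z^2$ with $x,y,z\in\matZ$. As $L\subset L_1\cap L_2$, the lattice $L_2$ contains the cubic lattice $dL_1$, where $d=[L_1:L]$.

The vectors $(1,0,0)$, $(1,1,0)$, $(1,1,1)$, $(2,1,1)$ of a cubic lattice have squared lengths in the ratio $1:2:3:6$. Since
$$4(x^2+xy+y^2+z^2)=(2x+y)^2+(2z)^2+3y^2,$$
there is an integer $m>0$ such that $m$, $2m$, $3m$ and $6m$ are all of the form $p^2+q^2+3r^2$ with $p,q,r\in\matZ$. One of these four numbers gives an equation
$$p^2+q^2+3r^2=3\cdot9^k u,\qquad k\geq0,\quad u\equiv2\pmod 3 .$$
Here $3$ must divide $p$ and $q$, and then $r^2\equiv9^ku\pmod3$. For $k=0$ this is impossible. For $k>0$ it shows that $3$ divides $r$, and dividing the equation by $9$ lowers $k$. By descent we reach a contradiction.
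\end{proof}

\section{Two manifolds with Euler characteristic one}\label{sec:manifolds}

By Lemma \ref{lemma:gluing}, we need sixteen copies of $\calP$ and six copies of $\calR$. In both cases the copies will be split into \emph{even} and \emph{odd} ones, and each pairing will be an even permutation joining an even copy to an odd copy. Giving opposite orientations to the even and the odd copies then orients the resulting manifold.

\subsection{The manifold $\calM$}

Let $f_1,\dots,f_4$ be the standard basis of $V=(\matZ/2)^4$. Colour the edges of $K_5$ by
$$\lambda(45)=f_4,\qquad\lambda(i4)=f_i,\qquad\lambda(i5)=f_{i+1},\qquad\lambda(ij)=f_i+f_j+f_4,$$
where $i\neq j$ lie in $\{1,2,3\}$ and addition of these indices is modulo $3$.

\begin{defn}
The space $\calM$ is obtained from $\calP\times V$ by identifying $(x,v)$ with $(x,v+\lambda(ij))$ for all $x\in F_{ij}$.
\end{defn}

\begin{prop}\label{prop:M}
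The space $\calM$ is an orientable $\calP$-manifold.
\end{prop}

\begin{proof}
The colours of every star form a basis of $V$. At the vertices $4$ and $5$ they are $f_1,\dots,f_4$, and at $i\leq3$ they are
$$f_i,\quad f_{i+1},\quad f_i+f_{i+1}+f_4,\quad f_i+f_{i+2}+f_4 .$$
In particular, the three colours of a triangle are distinct. They have odd weight, so their sum is non-zero and they too are independent.

Thus, if a point of $\calP$ lies in exactly $k$ facets, their colours are independent, and $2^k$ orthants fit together around its image to form a hyperbolic ball. The space $\calM$ is connected because the colours span $V$. It is orientable because each pairing is the identity of $\calP$ and changes the parity of the weight of $v$.
\end{proof}

\subsection{The manifold $\calN$}

Consider the even permutations
$$\alpha=(1\,2\,3),\qquad\beta=(1\,3\,4),\qquad\gamma=(1\,2)(3\,4),$$
and the following isometries of the disjoint union $\calR\times\matZ/6$:
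\begin{align*}
A(x,k)&=(\alpha x,\,k+1),& B(x,k)&=(\beta x,\,k+1),\\
C(x,k)&=(\gamma x,\,k+3),& \iota(x,k)&=(x,\,k+3).
\end{align*}
We call $k$ the \emph{level} of $(x,k)$. The maps $C$ and $\iota$ are involutions, and $\iota$ commutes with $A$, $B$ and $C$.

\begin{defn}
The space $\calN$ is obtained from $\calR\times\matZ/6$ by gluing, for every $k$,
\begin{itemize}
\item $O_1\times\{k\}$ to $O_2\times\{k+1\}$ through $A$;
\item $O_3\times\{k\}$ to $O_4\times\{k+1\}$ through $B$;
\item $O_5\times\{k\}$ to $O_5\times\{k+3\}$ through $C$;
\item $T_i\times\{k\}$ to $T_i\times\{k+3\}$ through $\iota$, for $i=1,\dots,5$.
\end{itemize}
We write $\calX$ for the space obtained by performing only the first three gluings.
\end{defn}

\begin{prop}\label{prop:N}
The space $\calN$ is an orientable $\calR$-manifold.
\end{prop}

\begin{proof}
The pairing $A$ makes $\calN$ connected. All pairings are even permutations and change the parity of the level, which will give orientability. It remains to show that $\calN$ is locally isometric to $\matH^4$.

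\medskip\noindent\textbf{The cycles of triangles.}
Write $ij$ for $O_i\cap O_j$. We follow such a triangle around $\calX$, always leaving a copy of $\calR$ through the octahedron by which we did not enter. Starting from $12$ at level $k$, we obtain:
$$
\begin{array}{l|ccccccc}
\text{map just applied}& &A&B&A^{-1}&B^{-1}&B^{-1}&A\\ \hline
\text{triangle}&12&23&24&14&43&31&12\\
\text{images of }1,2,3,4&1234&2314&2431&1423&4321&3124&1234\\
\text{level}&k&k+1&k+2&k+1&k&k-1&k
\end{array}
$$
This cycle has length six and trivial return map, and it involves each of the six triangles $ij$ with $i,j\leq4$ exactly once. (On $T_5$, this is the edge cycle of the Gieseking manifold.)

The remaining four triangles are moved as follows:
$$15\xrightarrow{\ A\ }25\xrightarrow{\ C\ }15,\qquad\qquad35\xrightarrow{\ B\ }45\xrightarrow{\ C\ }35 .$$
The permutations $\gamma\alpha=(2\,4\,3)$ and $\gamma\beta=(1\,4\,2)$ have order three, and so does the shift of levels by $1+3=4$. Each of these cycles therefore closes after exactly three rounds, again with length six and trivial return map. Moreover, in all cases:
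\begin{equation}\label{eq:parity}
\text{\emph{within a cycle, a triangle of $\calR$ recurs only at levels of the same parity.}}
\end{equation}

A point of $\calR$ lies in at most two octahedra and at most one tetrahedron. Around each triangle $ij$, its edges included, six wedges of angle $\pi/3$ close up, and the tetrahedra are orthogonal to the octahedra they meet. Hence $\calX$ is locally isometric to a closed half-space of $\matH^4$, and its totally geodesic boundary is the union of the tetrahedra.

\medskip\noindent\textbf{The boundary.}
Since $\iota$ commutes with the pairings, it descends to an isometric involution of $\calX$. We claim that it has no fixed point on $\partial\calX$. Otherwise $(x,k)$ and $(x,k+3)$ are identified in $\calX$ for some $x\in T_i$, and $x$ lies in one or two octahedra. Two octahedra are ruled out by \eqref{eq:parity}. If there is only one, the two points are related by a single pairing. This must be $C$, since $A^{\pm1}$ and $B^{\pm1}$ change the level by $\pm1$. So $x\in O_5$ and $\gamma x=x$. But then $i\neq5$, and $\gamma(T_i)=T_{\gamma(i)}$ is disjoint from $T_i$. This contradiction proves the claim.

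The last gluing identifies each $y\in\partial\calX$ with the different point $\iota(y)$. It joins two half-balls into a ball, so $\calN$ is locally isometric to $\matH^4$.
\end{proof}

\subsection{Proof of Theorem \ref{teo:main}}

By Propositions \ref{prop:M} and \ref{prop:N} and Lemma \ref{lemma:gluing}, the spaces $\calM$ and $\calN$ are orientable, cusped, arithmetic hyperbolic $4$-manifolds, with
$$\chi(\calM)=16\cdot\frac1{16}=1,\qquad\chi(\calN)=6\cdot\frac16=1 .$$
Both therefore have the minimal volume $4\pi^2/3$. By Proposition \ref{prop:incomm}, they are not commensurable.\qed

\begin{thebibliography}{99}
\small

\bibitem{DJ} M. W. Davis, T. Januszkiewicz, \emph{Convex polytopes, Coxeter orbifolds and torus actions}, Duke Math. J. \textbf{62} (1991), 417--451.

\bibitem{KZ} R. Kellerhals, T. Zehrt, \emph{The Gauss--Bonnet formula for hyperbolic manifolds of finite volume}, Geom. Dedicata \textbf{84} (2001), 49--62.

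\bibitem{KS1} A. Kolpakov, L. Slavich, \emph{Symmetries of hyperbolic $4$-manifolds}, arXiv:1409.1910.

\bibitem{KS2} A. Kolpakov, L. Slavich, \emph{Hyperbolic four-manifolds, colourings and mutations}, arXiv:1507.02747.

\bibitem{Mac} C. Maclachlan, \emph{Commensurability classes of discrete arithmetic hyperbolic groups}, Groups Geom. Dyn. \textbf{5} (2011), 767--785.

\bibitem{Mar} B. Martelli, \emph{Hyperbolic four-manifolds}, arXiv:1512.03661.

\bibitem{MS} D. McCoy, C. Sell, \emph{Cusp types of arithmetic hyperbolic manifolds}, arXiv:2410.10707.

\bibitem{PV} L. Potyagailo, E. Vinberg, \emph{On right-angled reflection groups in hyperbolic spaces}, Comment. Math. Helv. \textbf{80} (2005), 63--73.

\bibitem{RT} J. G. Ratcliffe, S. T. Tschantz, \emph{The volume spectrum of hyperbolic $4$-manifolds}, Experiment. Math. \textbf{9} (2000), 101--125.

\bibitem{R} S. Riolo, \emph{A small cusped hyperbolic $4$-manifold}, arXiv:2305.04285.

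\bibitem{RS} S. Riolo, L. Slavich, \emph{New hyperbolic $4$-manifolds of low volume}, Algebr. Geom. Topol. \textbf{19} (2019), 2653--2676.

\bibitem{S} L. Slavich, \emph{The complement of the figure-eight knot geometrically bounds}, Proc. Amer. Math. Soc. \textbf{145} (2017), 1275--1285.

\end{thebibliography}

\end{document}
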